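\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\msvc}{msvc}
\DeclareMathOperator{\rd}{rd}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\title{Tight Exact Algorithms for Minimum Sum Vertex Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Minimum Sum Vertex Cover (MSVC) problem, the vertices of a graph are listed one at a time, every edge pays the position of its earlier endpoint, and the total payment is to be minimized. Assuming ETH, we determine the running time of this problem, up to a constant factor in the exponent, in three settings.

For a graph with $n$ vertices, $m$ edges and vertex cover number $k$, we solve MSVC in $2^{O(k)}+O(n+m)$ time. On planar graphs, and on every class excluding a fixed minor, we solve it in $2^{O(\sqrt n)}$ time. The previous bounds, due to Biniaz, De Carufel, Maheshwari, Odak, and Smid, were $2^{O(k\log k)}+O(n+m)$ and $2^{O(\sqrt n\log n)}$. Both new bounds are optimal under ETH.

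We also settle the open case of trees. MSVC is NP-hard on trees of height three. It can be solved on all trees in $2^{O(n^{1/3}\log n)}$ time, and under ETH it cannot be solved on trees in $2^{o(n^{1/3}\log n)}$ time.
\end{abstract}

\section{Introduction}

A covering problem changes character when its solution is carried out one step at a time and every element pays for the time it waits. Choices made in unrelated parts of the instance then compete for the same early positions, so even a disconnected instance does not split into independent subproblems.

\textsc{Minimum Sum Vertex Cover} (MSVC), studied by Feige, Lov\'asz, and Tetali~\cite{FLT}, is the simplest problem of this kind on graphs. The cost of an ordering $\sigma=(v_1,\dots,v_n)$ of the vertices of $G=(V,E)$ is
\[
  \cost(\sigma):=\sum_{v_iv_j\in E}\min\{i,j\},
\]
and the task is to find an ordering that attains the minimum cost $\msvc(G)$. A dynamic program over all vertex subsets, in the style of Held and Karp~\cite{HK}, takes $2^nn^{O(1)}$ time. This paper asks how much faster the problem can be solved when the graph has a small vertex cover or small separators.

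\head{Parameterized complexity.}
Let $k$ be the vertex cover number. Aute and Panolan~\cite{AP} proved that MSVC is fixed-parameter tractable, with a doubly exponential dependence on $k$. Liu, Cao, Gai, and Wang~\cite{LCGW} obtained a dependence of $2^{O(p\log p)}$ on the number $p$ of steps that an optimal ordering needs to cover all edges. Zhang and Cao~\cite{ZC} showed that $p=O(k\log k)$, and that $p$ can be as large as $\Omega(k\log k/\log\log k)$. The best bound so far is $2^{O(k\log k)}+O(n+m)$, by Biniaz, De Carufel, Maheshwari, Odak, and Smid~\cite{BDMOS}. Parameters suited to dense graphs are treated by Aute, K\"ohler, and Panolan~\cite{AKP}.

\head{Planar graphs and trees.}
Biniaz et al.~\cite{BDMOS} also gave a $2^{O(\sqrt n\log n)}$ algorithm for planar and minor-free graphs, and showed that ETH excludes $2^{o(\sqrt n)}$ on planar graphs. For treewidth $w$ their bound is $2^{O((w\log n+\sqrt{wn})\log n)}$. Caterpillars admit a polynomial-time algorithm~\cite{Ras}, but the complexity of MSVC on trees has been a long-standing open question~\cite{AP,BDMOS,Ras}.

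\head{Our results.}
We obtain matching upper and lower bounds in each of these settings. All algorithms are deterministic.

\begin{itemize}[leftmargin=1em]
\item \textbf{A single-exponential algorithm parameterized by vertex cover.}
Our main result is that MSVC can be solved in time
\[
  2^{O(k)}+O(n+m);
\]
see Theorem~\ref{thm:vc}. Although an optimal ordering may use far more than $k$ vertices, we construct $2^{O(k)}$ sets that include all of its relevant prefixes. The constant in the exponent is large, and we do not optimize it. ETH excludes time $2^{o(k)}n^{O(1)}$; see Proposition~\ref{prop:eth}.

\item \textbf{Planar and minor-free graphs.}
For every fixed graph $H$, MSVC can be solved in $2^{O(\sqrt n)}$ time on $H$-minor-free graphs; see Theorem~\ref{thm:minor}. This meets the planar lower bound of~\cite{BDMOS}.

\item \textbf{Trees and bounded treewidth.}
On graphs of treewidth $w$, MSVC can be solved in $2^{O((w^2n)^{1/3}\log n)}$ time; see Theorem~\ref{thm:tw}. For trees this is $2^{O(n^{1/3}\log n)}$.

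\item \textbf{Hardness on trees.}
The decision version of MSVC is NP-complete on trees of height three, and ETH excludes time $2^{o(n^{1/3}\log n)}$ on them; see Theorem~\ref{thm:tree}. On trees, therefore, the logarithm in the exponent cannot be removed.
\end{itemize}

\head{Related work and techniques.}
The best known approximation ratios for MSVC are $16/9$ in general~\cite{BBFT} and $1.184$ on regular graphs~\cite{BDMOS}; we consider only exact algorithms. From~\cite{BDMOS} we take the formulation by orientations and the idea of treating the sequence of right degrees as an integer partition. From~\cite{ZC} we take Lemma~\ref{lem:basic}(b) and the resulting reduction to graphs with at most $k^2$ edges. Our encoding argument in Lemma~\ref{lem:list} is in the spirit of the container method of Kleitman and Winston~\cite{KW}.

\section{Preliminaries}

Graphs are simple, $n=|V|$, $m=|E|\ge1$, and $[a]=\{1,\dots,a\}$. For a vertex or a vertex set $S$, we write $N(S)$ for its open neighbourhood. The Exponential Time Hypothesis (ETH) implies that $3$-SAT has no algorithm that is subexponential in the number of variables plus clauses~\cite{IPZ}.

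Given an ordering $\sigma=(v_1,\dots,v_n)$, let $P_t=\{v_1,\dots,v_t\}$ and $G_t=G-P_t$. Let $m_t$ be the number of edges of $G_t$ and $\Delta_t$ its maximum degree. The \emph{right degree} $r_t=\rd(v_t)$ is the number of neighbours of $v_t$ that come after it. Beyond the end of the ordering we put $P_t=V$ and $m_t=\Delta_t=r_t=0$. Then
\[
  m_t=\sum_{s>t}r_s
  \qquad\text{and}\qquad
  \cost(\sigma)=\sum_{t\ge1}t\,r_t=\sum_{t\ge0}m_t .
\]

In an orientation of $G$, the \emph{load} $\ell(v)$ is the indegree of $v$. The \emph{profile} $\pi$ has entries $\pi_j=|\{v:\ell(v)\ge j\}|$ for $j\ge1$, and these sum to $m$. Define
\[
  \Phi:=\sum_{(u,v)\in V\times V}\min\{\ell(u),\ell(v)\}=\sum_{j\ge1}\pi_j^2=\|\pi\|^2 .
\]
An ordering \emph{induces} the orientation in which each edge points to its earlier endpoint. Its loads are the right degrees. The first lemma restates known facts~\cite{BDMOS,FLT}.

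\begin{lemma}\label{lem:phi}
We have $2\msvc(G)=m+\min\Phi$, where the minimum is over all orientations. If $\sigma$ is optimal, then $r_1\ge r_2\ge\cdots$, and for every $t$ the suffix $(v_{t+1},\dots,v_n)$ is optimal for $G_t$ and induces an orientation of $G_t$ that minimizes $\Phi$.
\end{lemma}

\begin{proof}
If the sorted loads are $\ell_1\ge\dots\ge\ell_n$, then $\Phi=\sum_i(2i-1)\ell_i$, so $\sum_i i\ell_i=(m+\Phi)/2$. Listing the vertices in this sorted order costs at most $\sum_i i\ell_i$, since no edge is covered later than the position of its head. Conversely, an ordering costs at least the value $\sum_i i\ell_i$ of its induced orientation, and strictly more unless its right degrees are non-increasing. Finally, $\cost(\sigma)$ is $\sum_{i<t}m_i$ plus the cost of the suffix in $G_t$.
\end{proof}

Part (a) of the next lemma says that a vertex of large degree cannot wait long. Part (b) is due to Zhang and Cao~\cite{ZC}; we include a short proof.

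\begin{lemma}\label{lem:basic}
Let $\sigma$ be optimal.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item For $0\le s\le t$, we have $(t-s+1)\Delta_t\le m_s$.
\item If $G$ has a vertex cover of size $k$, then $m_t\le k\,r_{t+1}$ for all $t\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By passing to $G_s$ we may assume $s=0$. We may also assume $\Delta_t>0$. Let $v_h$, with $h>t$, have degree $\Delta_t$ in $G_t$, and move it to the front. For $0\le i<h$, the new prefix of length $i+1$ is $P_i\cup\{v_h\}$. Hence the cost changes by
\[
  m_0-m_h-\sum_{i=0}^{h-1}\deg_{G_i}(v_h)\le m_0-(t+1)\Delta_t,
\]
and this change is nonnegative.

(b) The profile induced on $G_t$ has at most $r_{t+1}$ nonzero entries, so $m_t^2\le r_{t+1}\Phi$ by the Cauchy--Schwarz inequality. Pointing all edges of $G_t$ into the cover gives a profile with entries at most $k$. By minimality, $\Phi\le km_t$.
\end{proof}

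\section{A Single-Exponential Algorithm Parameterized by Vertex Cover}

In this section $X$ is a vertex cover of size $k$, the set $I=V\setminus X$ is independent, and $\sigma$ is a fixed optimal ordering. Let $p$ be the least $t$ with $m_t=0$. Put $X_t=X\setminus P_t$ and
\[
  d_t(u):=|N(u)\cap X_t|\qquad(u\in I).
\]
If $u\notin P_t$, this is the degree of $u$ in $G_t$. We also use $d_t(u)$ after $u$ has been placed.

The plan is to trap each set $I\cap P_t$ between a subset and a superset that differ in $O(k)$ vertices, both taken from a short list. The two sets are defined by degree thresholds at $O(\log n)$ scales. We cannot afford to guess which cover vertices remain at every scale. We show first that $O(k)$ bits suffice if the thresholds may be missed by a factor of two.

\head{Approximating threshold sets.}
Let $J=\lceil\log_2n\rceil+1$. For a chain $X\supseteq S_J\supseteq S_{J-1}\supseteq\dots\supseteq S_0$ and $0\le j\le J$, define
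\begin{align*}
  A_j&:=\{u\in I: |N(u)\cap S_i|\ge 2^{i}\text{ for some } j\le i\le J\},\\
  B_j&:=\{u\in I: |N(u)\cap S_i|\ge 2^{i-1}\text{ for some } j\le i\le J\},
\end{align*}
and put $A_{J+1}=\varnothing$. The chain is \emph{tame} if $|B_j\setminus A_{j+1}|\le124k$ for all $0\le j\le J$.

\begin{lemma}\label{lem:list}
Given $G$ and $X$, one can compute in time $2^{O(k)}n^{O(1)}$ a list $\mathcal Q$ of subsets of $I$ with the following property. For every tame chain and every $0\le j\le J$, some $Q\in\mathcal Q$ satisfies $A_j\subseteq Q\subseteq B_j$.
\end{lemma}

\begin{proof}
Fix a tame chain, and consider a procedure that knows it. The procedure starts with $Q=\varnothing$ and $Y=X$, and performs rounds $j=J,J-1,\dots,0$. Round $j$ repeats the following step as long as some $u\in I\setminus Q$ has at least $2^j$ neighbours in $Y$. In the order of the input, take the first such $u$ and the set $W$ of its first $2^j$ neighbours in $Y$.
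\begin{itemize}
\item If $|W\cap S_j|\ge2^{j-1}$, \emph{accept}: add $u$ to $Q$.
\item Otherwise \emph{reject}: delete $W\setminus S_j$ from $Y$.
\end{itemize}
The chain is nested, so $S_j\subseteq Y$ throughout round $j$. By induction, $A_j\subseteq Q\subseteq B_j$ at the end of that round.

Every vertex accepted in round $j$ lies in $B_j\setminus A_{j+1}$, so there are at most $124k$ of them. A rejection deletes more than $|W|/2$ vertices from $Y$, and no vertex is deleted twice. Therefore round $j$ has at most $\min\{k,2^{1-j}k\}$ rejections and at most $125k$ steps. Moreover, the sets $W$ of all rejections in all rounds have total size less than $2k$.

The run can thus be replayed, without knowing the chain, from the following \emph{record}. For each round $j$, it contains the set of indices of the rejecting steps, a subset of $[125k]$ of size at most $2^{1-j}k$. It also contains one string of $2k$ bits that specifies $W\cap S_j$ for the successive rejections. Since $\sum_{i\le x}\binom Mi\le(eM/x)^x$ for real $0<x\le M$, the number of records is at most
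\[
  4^k\prod_{j\ge0}\bigl(125e\,2^{j-1}\bigr)^{2^{1-j}k}
  =2^{O\left(k\sum_{j\ge0}(j+1)2^{-j}\right)}=2^{O(k)}.
\]
We replay every record, abandoning it if a round exceeds $125k$ steps or the bits run out. After each completed round we add the current set $Q$ to $\mathcal Q$.
\end{proof}

\head{A superset of each prefix.}
Let $a_j$ be the number of vertices of right degree at least $2^j$. These vertices form the prefix $P_{a_j}$, and $0=a_{J+1}\le a_J\le\dots\le a_0=p$. Lemma~\ref{lem:basic}(b) gives
\begin{equation}\label{eq:ma}
  m_{a_{j+1}}<2^{j+1}k .
\end{equation}

\begin{lemma}\label{lem:outer}
For the chain $S_j=X_{a_{j+1}}$ we have $I\cap P_{a_j}\subseteq A_j$ and $|B_j\setminus P_{a_{j+1}}|\le16k$ for all $0\le j\le J$. This chain is tame.
\end{lemma}

\begin{proof}
A vertex $u\in I\cap P_{a_j}$ has $2^i\le\rd(u)<2^{i+1}$ for some $j\le i\le J$. It is placed after time $a_{i+1}$, so its later neighbours lie in $S_i$. Thus $u\in A_j$.

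Put $t=a_{j+1}$. Since $I$ is independent, \eqref{eq:ma} shows that at most $8k$ vertices $u\in I\setminus P_t$ have $d_t(u)\ge2^{j-2}$. To count the other vertices of $B_j\setminus P_t$, let each $x\in X$ give a charge of $1/\rd(x)$ to each of its later neighbours. The total charge is at most $k$. Suppose that $u\in B_j\setminus P_t$ has $d_t(u)<2^{j-2}$, and choose $i\ge j$ with $d_{a_{i+1}}(u)\ge2^{i-1}$. Then $u$ has more than $2^{i-2}$ neighbours in $P_t\setminus P_{a_{i+1}}$. Each of them precedes $u$ and has right degree below $2^{i+1}$. So $u$ receives more than $1/8$, and there are at most $8k$ such vertices.

Tameness follows because $I\cap P_{a_{j+1}}\subseteq A_{j+1}$.
\end{proof}

\head{Hidden vertices.}
If $d_t(u)>\Delta_t$, then $u$ must already belong to $P_t$. Our main structural lemma says that all but $O(k)$ of the placed vertices reveal themselves in this way, with room to spare. For $0\le T\le p$, call $u\in I\cap P_T$ \emph{hidden at time $T$} if $d_t(u)\le4\Delta_t$ for every $t<T$.

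\begin{lemma}\label{lem:hidden}
For each $0\le T\le p$, at most $120k$ vertices are hidden at time $T$.
\end{lemma}

\begin{proof}
We cut the ordering into phases, in each of which both the number of edges and the right degree are halved. Set $t_0=0$. Given $t_i$, put $M_i=m_{t_i}$ and $R_i=r_{t_i+1}$, and let $t_{i+1}$ be the least $t>t_i$ such that
\[
  m_t\le M_i/2\qquad\text{and}\qquad r_{t+1}\le R_i/2 .
\]
\emph{Phase $i$} consists of the positions $t_i+1,\dots,t_{i+1}$. Define $\varphi_i(z):=\sum_{s>t_i}\min\{z,r_s\}$.

\begin{claim}\label{clm:phases}
For every $i\ge0$:
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $t_{i+1}-t_i\le2k$;
\item $\Delta_{t_{i+1}}\le2R_i$;
\item $\varphi_i(r_s)\ge M_i/2$ for every position $s$ in phase $i$;
\item $\varphi_i(8R_{i+11})\le M_i/8$.
\end{enumerate}
\end{claim}

\begin{proof}
(a) Let $t=t_i+2k$. Monotonicity and Lemma~\ref{lem:basic}(b) give $2k\,r_{t+1}\le M_i\le kR_i$. Hence $r_{t+1}\le R_i/2$ and $m_t\le k\,r_{t+1}\le M_i/2$.

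(b) By Lemma~\ref{lem:basic}(a),
\[
  (t_{i+1}-t_i)\Delta_{t_{i+1}}\le M_i\le2(M_i-M_{i+1})\le2(t_{i+1}-t_i)R_i .
\]

(c) Since $t_i\le s-1<t_{i+1}$, we have $m_{s-1}\ge M_i/2$ or $r_s\ge R_i/2$. In the first case, the terms of $\varphi_i(r_s)$ with index at least $s$ already sum to $m_{s-1}$. In the second case, $\min\{r_s,r_{s'}\}\ge r_{s'}/2$ for all $s'>t_i$.

(d) For $t_i<s\le t_{i+4}$ we have $r_s\ge R_{i+4}\ge2^7R_{i+11}$, so $8R_{i+11}\le r_s/16$. These terms contribute at most $M_i/16$. The later terms contribute at most $M_{i+4}\le M_i/16$.
\end{proof}

Consider a phase $i$ with $t_{i+12}<T$; then $M_i>0$. Let $H$ be the set of hidden vertices in this phase, and let $Y=X_{t_i}\setminus X_{t_{i+12}}$ be the set of cover vertices in phases $i,\dots,i+11$. We show that $|H|\le8|Y|$.

Take the orientation of $G_{t_i}$ induced by $\sigma$, and point every edge with exactly one endpoint in $Y$ towards $Y$. No load outside $Y$ increases. By (b), the new load of each $u\in H$ is at most
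\[
  d_{t_{i+12}}(u)\le4\Delta_{t_{i+12}}\le8R_{i+11}.
\]
We compare the two values of $\Phi$, viewed as sums over ordered pairs. The term of a pair that avoids $H\cup Y$ does not increase. Before the change, the remaining pairs contribute at least $\sum_{u\in H}\varphi_i(\rd(u))\ge|H|M_i/2$, by (c). After the change, the pairs that meet $Y$ contribute at most $2|Y|M_i$, because the loads sum to $M_i$. By (d), those that meet $H$ and avoid $Y$ contribute at most $2|H|\varphi_i(8R_{i+11})\le|H|M_i/4$. The original orientation minimizes $\Phi$, so
\[
  |H|M_i/2\le2|Y|M_i+|H|M_i/4 ,
\]
that is, $|H|\le8|Y|$.

Each cover vertex belongs to $Y$ for at most $12$ values of $i$. Hence the phases with $t_{i+12}<T$ contain at most $96k$ hidden vertices. At most $12$ further phases meet $P_T$, and by (a) they contain at most $24k$ vertices.
\end{proof}

\head{A subset of each prefix.}
Let $b_j$ be the least $t$ with $\Delta_t<2^{j-1}$. Then $0=b_J\le\dots\le b_0=p$, and $a_j\le b_j$ because $\Delta_t\ge r_{t+1}$. Lemma~\ref{lem:basic}(a) and \eqref{eq:ma} give $\Delta_{a_{j+1}+4k}<2^{j-1}$, and therefore
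\begin{equation}\label{eq:b}
  b_j\le a_{j+1}+4k\le b_{j+1}+4k .
\end{equation}

\begin{lemma}\label{lem:inner}
For the chain $S_j=X_{b_j}$ we have $B_j\subseteq P_{b_j}$ and $|(I\cap P_{b_j})\setminus A_j|\le120k$ for all $0\le j\le J$. This chain is tame.
\end{lemma}

\begin{proof}
If $u\in B_j$, then $d_{b_i}(u)\ge2^{i-1}>\Delta_{b_i}$ for some $i\ge j$. Thus $u\in P_{b_i}\subseteq P_{b_j}$.

Let $u\in(I\cap P_{b_j})\setminus A_j$ and $t<b_j$. As $2^{j-1}\le\Delta_t<2^{J-1}$, there is an $i$ with $j<i\le J$ and $2^{i-2}\le\Delta_t<2^{i-1}$. Then $b_i\le t$, and $u\notin A_j$ gives
\[
  d_t(u)\le d_{b_i}(u)<2^i\le4\Delta_t .
\]
So $u$ is hidden at time $b_j$, and Lemma~\ref{lem:hidden} yields the second assertion.

Finally, $B_J\subseteq P_0=\varnothing$. For $j<J$, the two assertions and \eqref{eq:b} give $|B_j\setminus A_{j+1}|\le(b_j-b_{j+1})+120k\le124k$.
\end{proof}

\begin{center}
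\fbox{\parbox{0.95\textwidth}{
\textbf{Algorithm \textsc{Prefix-MSVC}$(G,X)$.}
\begin{enumerate}[leftmargin=2em,itemsep=0.2em]
\item Compute the list $\mathcal Q$ of Lemma~\ref{lem:list}.
\item Let $\mathcal F$ consist of all sets $P$ such that $Q'\subseteq P\subseteq Q\cup X$ for some $Q',Q\in\mathcal Q$ with $|Q\setminus Q'|\le140k$.
\item Whenever $P$ and $P\cup\{v\}$ are distinct members of $\mathcal F$, add an arc from the first to the second, of length $|E(G-P)|$.
\item Find a shortest path from $\varnothing$ to a vertex cover. Output the vertices in the order in which the path adds them, followed by all other vertices.
\end{enumerate}}}
\end{center}

\begin{theorem}\label{thm:vc}
On graphs of vertex cover number $k$, an optimal MSVC ordering can be computed in time $2^{O(k)}+O(n+m)$.
\end{theorem}

\begin{proof}
A maximal matching gives, in linear time, a cover of at most twice the minimum size. So it suffices to prove the bound for a given cover $X$ of size $k$.

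\textsc{Prefix-MSVC} runs in time $2^{O(k)}n^{O(1)}$, and the length of a path in Step~4 is the cost of the corresponding ordering. For correctness we must show that $P_t\in\mathcal F$ for $0\le t\le p$. Choose $j$ with $a_{j+1}\le t\le a_j$. Lemmas~\ref{lem:list} and~\ref{lem:outer} give $Q\in\mathcal Q$ with
\[
  I\cap P_t\subseteq Q\qquad\text{and}\qquad|Q\setminus P_t|\le16k .
\]
Next choose the least $h\ge0$ with $b_h\le t$. Then $t-b_h\le4k$: for $h>0$ this follows from \eqref{eq:b}, and for $h=0$ we have $t=b_0$. Lemmas~\ref{lem:list} and~\ref{lem:inner} give $Q'\in\mathcal Q$ with
\[
  Q'\subseteq P_t\qquad\text{and}\qquad|(I\cap P_t)\setminus Q'|\le124k .
\]
Hence $|Q\setminus Q'|\le140k$ and $P_t\in\mathcal F$.

It remains to make the dependence on the input size additive. Compute $G[X]$ and the degrees of the cover vertices. From these, $e(S):=|E(G-S)|$ is obtained in time $k^{O(1)}$ for each $S\subseteq X$. Put $f(\varnothing)=0$ and $f(S)=\min_{x\in S}\bigl(f(S\setminus\{x\})+e(S\setminus\{x\})\bigr)$. The best ordering that has $S$ as a prefix costs $f(S)+\msvc(G-S)$. If $P_t$ is the longest prefix of $\sigma$ contained in $X$, then $r_{t+1}\le k$, so $m_t\le k^2$ by Lemma~\ref{lem:basic}(b). Consequently
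\[
  \msvc(G)=\min\{f(S)+\msvc(G-S):S\subseteq X,\ e(S)\le k^2\}.
\]
For such a set $S$, every vertex of $X\setminus S$ has degree at most $k^2+k$ in $G$, so the edges of $G-S$ can be read off in time $k^{O(1)}$. If there are any, we run \textsc{Prefix-MSVC} on their at most $2k^2$ endpoints, in time $2^{O(k)}$. We do this for at most $2^k$ sets $S$ and write out a full ordering only for the best one.
\end{proof}

\section{Exact Algorithms for Minor-Free Graphs and Bounded Treewidth}

In this section we run a dynamic program over orientations in two different ways. For a tree decomposition of $G$ of polynomial size, let $\beta$ be the maximum, over its bags $S$, of $\prod_{v\in S}(\deg(v)+1)$. For a set $Z$ of nonnegative integers, let $\eta(Z)$ count the multisets of at most $n$ numbers from $Z$ whose sum is at most $m$. By counting multiplicities, and by the Hardy--Ramanujan bound on integer partitions~\cite{HR},
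\begin{equation}\label{eq:eta}
  \eta(Z)\le(n+1)^{|Z|}\qquad\text{and}\qquad\eta(Z)\le(n+1)\,2^{O(\sqrt m)} .
\end{equation}

\begin{lemma}\label{lem:dp}
Let $W\subseteq V$, and let $E'$ be a set of edges that all meet $W$. Consider the orientations of $E'$ in which all heads lie in $W$ and all vertices of $W$ have their load in $Z$. Given the tree decomposition, one can list all multisets of loads on $W$ that arise from these orientations, each with a witness, in time $(\beta\,\eta(Z)\,n)^{O(1)}$.
\end{lemma}

\begin{proof}
Pass to a nice tree decomposition with empty root and leaf bags in which each edge is introduced exactly once~\cite[Chapter~7]{book}. At each node we store the states that can be obtained by orienting the edges of $E'$ introduced so far. A state consists of the current loads of the bag vertices and the multiset of loads of the forgotten vertices of $W$. There are at most $\beta\,\eta(Z)$ states.

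An introduced vertex has load zero. An introduced edge of $E'$ adds one to the load of one of its endpoints in $W$. When a vertex of $W$ is forgotten, we check that its load is in $Z$ and insert that load into the multiset. At a join node we combine every pair of states by adding the loads and merging the multisets. The states at the root are the required multisets, and back pointers give the witnesses.
\end{proof}

\head{Separators with costs.}
A bag vertex $v$ contributes about $\log\deg(v)$ to $\log\beta$. We therefore want separators that are cheap with respect to these costs. For planar graphs such separators are known~\cite{Dji}. The proof below is that of Alon, Seymour, and Thomas~\cite{AST}, with costs in place of cardinalities.

\begin{lemma}\label{lem:sep}
Let $G$ be $K_h$-minor-free, with positive integer vertex costs $c(v)$ given in unary. Write $\mu(U)=\sum_{v\in U}c(v)^2$ and $R=\lceil\sqrt{\mu(V)}\rceil$. In polynomial time one can find a set $S$ of total cost at most $h^2R$ such that every component $B$ of $G-S$ has $\mu(B)\le\mu(V)/2$.
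\end{lemma}

\begin{proof}
Call $B$ \emph{heavy} if $\mu(B)>\mu(V)/2$. If $G$ has no heavy component, return $\varnothing$. Otherwise we maintain disjoint, connected, pairwise adjacent sets $C_1,\dots,C_q$ and a heavy component $B$ of $G-\bigcup_iC_i$, such that each $N(B)\cap C_i$ costs at most $hR$. Initially $q=0$. We always have $q\le h-1$, so $N(B)$ costs at most $(h-1)hR$. Each iteration will stop or shrink $B$.

An iteration first discards every $C_i$ that has no neighbour in $B$. For the remaining sets let $A_i=N(C_i)\cap B$. We claim that we can find either
\begin{enumerate}[label=(\roman*)]
\item a nonempty connected set $Y\subseteq B$ of cost at most $R$ that meets every $A_i$, or
\item a set $Y\subseteq B$ of cost at most $hR$ such that no component of $G[B\setminus Y]$ meets every $A_i$.
\end{enumerate}
If $q=0$, any single vertex of $B$ satisfies (i). Otherwise take $q$ copies of $G[B]$. For $i<q$, join copies $i$ and $i+1$ of each vertex of $A_i$. The \emph{sources} are all vertices of copy $1$, and the \emph{targets} are the vertices of $A_q$ in copy $q$. Let $\delta(x)$ be the least cost of a path from a source to $x$, counting both ends. If some target has $\delta(x)\le R$, the projection of its path to $B$ satisfies (i). If not, each of the layers
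\[
  \{x:\delta(x)-c(x)<j\le\delta(x)\},\qquad j\in[R],
\]
meets every source--target path, namely in its first vertex with $\delta(x)\ge j$. A vertex $x$ lies in at most $c(x)$ layers, so some layer costs at most $q\mu(V)/R\le hR$. Its projection satisfies (ii), because a component meeting every $A_i$ would give a source--target path avoiding the layer.

If $G[B\setminus Y]$ has no heavy component, return $S=N(B)\cup Y$. This is valid, since a set disjoint from $B$ is not heavy. Otherwise let $B'$ be the heavy component. In case (i), add $C_{q+1}=Y$ and replace $B$ by $B'$.

In case (ii), choose $i$ with $A_i\cap B'=\varnothing$. Let $C_i'$ be the component of $G[C_i\cup(B\setminus B')]$ that contains $C_i$. It contains the nonempty set $A_i$. Let $B''\subsetneq B$ be the component of $G[B\setminus C_i']$ that contains $B'$. By the maximality of $C_i'$, any edge from $C_i'$ to $B''$ ends in $B'$. It cannot start in $C_i$, so it starts in $Y$. Thus $N(B'')\cap C_i'\subseteq Y$, and we replace $C_i$ by $C_i'$ and $B$ by $B''$.
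\end{proof}

\begin{theorem}\label{thm:minor}
For every fixed graph $H$, an optimal MSVC ordering of an $H$-minor-free graph can be computed in time $2^{O(\sqrt n)}$. In particular, this holds for planar graphs and for graphs of bounded genus.
\end{theorem}

\begin{proof}
Such a graph is $K_h$-minor-free for $h=|V(H)|$, and it has $m=O(n)$ edges~\cite{Mader}. Set $c(v)=\lceil\log_2(\deg(v)+2)\rceil$. Then $c(v)^2=O(\deg(v)+1)$, so $\mu(V)=O(n)$. Apply Lemma~\ref{lem:sep} and recurse on the components. Give each recursive call, as its bag, the union of its own separator and those of its ancestors. This is a tree decomposition. Since $\mu$ halves at each level, every bag costs $O\bigl(\sum_{i\ge0}\sqrt{n/2^i}\bigr)=O(\sqrt n)$. Hence $\beta=2^{O(\sqrt n)}$.

Use Lemma~\ref{lem:dp} with $W=V$, $E'=E$ and $Z=\{0,\dots,n\}$. By \eqref{eq:eta} this takes $2^{O(\sqrt n)}$ time. Choose a multiset that minimizes $\Phi$, and sort the vertices by non-increasing load in its witness. This ordering is optimal by the proof of Lemma~\ref{lem:phi}.
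\end{proof}

\head{Cutting the ordering at good levels.}
When the treewidth is small, the bottleneck is the number of multisets. We avoid it by cutting an optimal ordering into pieces, each with few distinct right degrees. Let $G$ have treewidth $w$, let $\sigma$ be optimal, and put $D=\lceil(wm)^{1/3}\rceil$. For $0\le j\le n$ define
\[
  U_j:=\{v:\rd(v)\ge j\},\qquad C_j:=\{v:\rd(v)<j\le\deg(v)\}.
\]
The set $U_j$ is a prefix of $\sigma$, and it equals $\{v:\deg(v)\ge j\}\setminus C_j$. Call $j$ \emph{good} if $|C_j|\le3D$. Both $0$ and $n$ are good.

\begin{lemma}\label{lem:good}
Consecutive good values differ by at most $2D$.
\end{lemma}

\begin{proof}
Let $j\ge D$ and $v\in C_j$. Before $v$ is placed, its degree in $G_t$ falls in unit steps from $\deg(v)$ to $\rd(v)$. So for some $t$ it has degree $j$ in $G_{t-1}$ and degree $j-1$ in $G_t$. Charge the pair $(v,j)$ to the edge $v_tv$. This edge determines $v$, $t$ and $j$, so it is charged only once. Lemma~\ref{lem:basic}(a) gives $tj\le m$, and so $t\le m/D$. Also, $v$ is one of at most $2m/D$ vertices of degree at least $D$. All charged edges therefore lie in a subgraph with at most $3m/D$ vertices. A graph of treewidth at most $w$ has at most $w$ times as many edges as vertices, so
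\[
  \sum_{j\ge D}|C_j|\le3wm/D\le3D^2 .
\]
Thus fewer than $D$ values $j\ge D$ fail to be good. The same is trivially true of the values $1\le j<D$.
\end{proof}

\begin{theorem}\label{thm:tw}
On graphs of treewidth $w$, an optimal MSVC ordering can be computed in time $2^{O((w^2n)^{1/3}\log n)}$. On trees the running time is $2^{O(n^{1/3}\log n)}$.
\end{theorem}

\begin{proof}
Compute a tree decomposition of width $O(w)$ in time $2^{O(w)}n^{O(1)}$~\cite[Chapter~7]{book}; it has $\beta=n^{O(w)}$. Let $\mathcal U$ be the family of all sets $\{v:\deg(v)\ge j\}\setminus C$ with $0\le j\le n$ and $|C|\le3D$. It has $n^{O(D)}$ members, including $U_j$ for every good $j$.

Consider members $U\subsetneq U'$ of $\mathcal U$ and an interval $Z=\{j,\dots,j+2D\}$ with $0\le j\le n$. Apply Lemma~\ref{lem:dp} to $W=U'\setminus U$ and the edges of $G-U$ that meet $W$. For each resulting multiset $\ell_1\ge\dots\ge\ell_{|W|}$, create an arc from $U$ to $U'$ of length $\sum_i(|U|+i)\ell_i$.

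A path from $\varnothing$ to $V$ orients every edge exactly once. It also defines an ordering, in which the sets $W$ appear in turn, each sorted by non-increasing load. The length of the path is the sum of the positions of the heads, which is at least the cost of this ordering. Conversely, by Lemma~\ref{lem:good}, the distinct sets $U_j$ with $j$ good form a path of length $\cost(\sigma)$. So a shortest path gives an optimal ordering. By \eqref{eq:eta} the total time is $n^{O(w+D)}$. Since $m\le wn$ and $w\le n$, we have $w+D=O((w^2n)^{1/3})$.
\end{proof}

\noindent\emph{Remark.}
If the maximum degree is $\Delta$, a single call to Lemma~\ref{lem:dp} with $Z=\{0,\dots,\Delta\}$ solves MSVC in time $n^{O(w+\Delta)}$. In particular, MSVC is polynomial on trees of bounded degree.

\section{Lower Bounds for General Graphs and Trees}

In this section we show that Theorem~\ref{thm:vc}, and Theorem~\ref{thm:tw} for trees, are optimal under ETH. Both reductions start from the same problem.

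\begin{theorem}[\cite{Holyer,IPZ}]\label{thm:holyer}
It is NP-complete to decide whether a cubic graph with $\nu$ vertices has a proper $3$-edge-colouring. Under ETH, this cannot be decided in time $2^{o(\nu)}$.
\end{theorem}

The first assertion is Holyer's theorem. His reduction from $3$-SAT produces a graph of size linear in the length of the formula, which gives the second. The next bound was proved in~\cite{BDMOS} under the stronger hypothesis Gap-ETH.

\begin{proposition}\label{prop:eth}
Under ETH, MSVC cannot be solved in time $2^{o(n)}$, and hence not in time $2^{o(k)}n^{O(1)}$.
\end{proposition}

\begin{proof}
Let $G$ be the line graph of a cubic graph $H$ with $\nu$ vertices, so $n=3\nu/2$. The edges of $G$ are partitioned into triangles, one for each $v\in V(H)$. If $P_t$ contains $x_v$ vertices of triangle $v$, then $\sum_vx_v=2t$ and $m_t=\sum_v\psi(x_v)$, where $\psi$ takes the values $3,1,0,0$ at $0,1,2,3$. The function $\psi$ is strictly convex. Hence $m_t$ is at least the value $m_t^*$ obtained when the $x_v$ differ by at most one, with equality only in that case. Equality at $t=\nu/2$ and at $t=\nu$ means that the three thirds of the ordering are perfect matchings of $H$. Conversely, listing the classes of a proper $3$-edge-colouring one after another gives equality for all $t$. So $H$ is $3$-edge-colourable if and only if $\msvc(G)=\sum_{t=0}^n m_t^*$.
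\end{proof}

\head{A vector-sum problem.}
For trees, we first compress the colouring constraints into $O(\nu/\log\nu)$ equations. Compression by a logarithmic factor is also the basis of the lower bound for integer programming in~\cite{KPW}. Here it is enough to write numbers in base four.

\begin{lemma}\label{lem:vectors}
Given a cubic graph $H$ with a sufficiently large number $\nu$ of vertices, one can compute in polynomial time integers $D=\Theta(\nu/\log\nu)$ and $h,s\in[D]$, and vectors $x_1,\dots,x_L,y\in\mathbb Z_{\ge0}^D$, such that:
\begin{enumerate}[label=\textnormal{(V\arabic*)}]
\item $\|x_i\|_1=s$ for all $i$, and $\|y\|_1=hs$;
\item all entries of $y$ and of $\sum_ix_i$ are at most $D$, and consequently $L\le D^2$;
\item $H$ is $3$-edge-colourable if and only if some subfamily of $x_1,\dots,x_L$ sums to $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $g=\lfloor\frac14\log_2\nu\rfloor$ and $s=g4^g$. Split $E(H)$ into $h=\lceil3\nu/(2g)\rceil$ \emph{groups} and $V(H)$ into $\lceil\nu/g\rceil$ \emph{blocks}, all of size at most $g$. Give the vertices of each block distinct weights $\omega(v)\in\{1,4,\dots,4^{g-1}\}$. There is one coordinate for each group, and one for each pair of a block and a colour. Thus $D=h+3\lceil\nu/g\rceil$.

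We create a vector for each group $\Gamma$ and each map $\chi:\Gamma\to[3]$. For every $e\in\Gamma$ and each endpoint $v$ of $e$, add $\omega(v)$ to the coordinate given by the block of $v$ and the colour $\chi(e)$. The total added is less than $s$ and does not depend on $\chi$. In coordinate $\Gamma$, put the number $s_\Gamma>0$ that brings the total to $s$. The target $y$ has entry $s_\Gamma$ in coordinate $\Gamma$. In each of the three coordinates of a block, it has the total weight of that block. Since $H$ is cubic, $\|y\|_1=hs$.

Each group has at most $3^g$ vectors, and each block is involved in at most $3g$ vertex--edge incidences. So all entries of $y$ and of $\sum_ix_i$, as well as $s$, are at most $g12^g\le g\nu^{0.9}$. This is at most $D$ for large $\nu$.

A subfamily agrees with $y$ on the group coordinates exactly when it contains one vector from each group, and it then defines a colouring of $E(H)$. The number of edges of a given colour at a given vertex is at most three. By uniqueness of base-four expansions, the subfamily agrees with $y$ on the other coordinates exactly when all these numbers equal one.
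\end{proof}

\head{The gadgets.}
We shall build a forest in which $\Phi$ measures the squared distance to the target. Put $q=2D+2$ and $K=q+2s$. For each vector $x_i$ we build a \emph{gadget}, consisting of a \emph{centre} with $K$ children. A child of \emph{type} $\tau$ carries $\tau-1$ pendant leaves. The centre has $q$ children of type $2$. For each $c\in[D]$, it also has $x_i(c)$ children of type $c+2$ and $x_i(c)$ children of type $q+1-c$. As $c$ varies, these two expressions take each value in $\{3,\dots,q\}$ exactly once.

Call an orientation of a rooted forest \emph{normal} if the edge at every leaf points to the parent. Some normal orientation minimizes $\Phi$. Indeed, reversing an edge that points to a leaf changes two loads from $(a,1)$ to $(a+1,0)$. If $a=0$, the profile is unchanged. If $a\ge1$, one unit moves from $\pi_1$ to $\pi_{a+1}\le\pi_1-2$, and $\Phi$ decreases.

From now on all orientations are normal, and profiles are vectors in $\mathbb Z^K$. A child of type $\tau$ has load $\tau-1$ if its edge to the centre points to the centre, and load $\tau$ otherwise. A gadget is \emph{idle} if its centre has load $K$, and \emph{selected} if its centre has load $0$. Write $\mathbf e_j$ for the unit vectors and $\mathbf 1$ for the all-ones vector. For $x\in\mathbb Z^D$ put $\widehat x=\sum_{c\in[D]}x(c)(\mathbf e_{c+2}+\mathbf e_{q+1-c})$. Changing gadget $i$ from idle to selected changes the profile by
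\begin{equation}\label{eq:switch}
  q\,\mathbf e_2-\mathbf 1+\widehat{x_i}.
\end{equation}
Let $\pi^0$ be the total profile of the gadgets when all are idle. Our target profile is
\[
  \pi^*:=\pi^0+h(q\,\mathbf e_2-\mathbf 1)+\widehat y .
\]

\head{Balancing the two states.}
Define $\theta\in\mathbb Z^K$ by $\theta_j=D^2+2D(K-j)$ for $3\le j\le K$, by $\theta_2=\theta_3+5D^2$, and by choosing $\theta_1$ so that
\begin{equation}\label{eq:theta}
  \sum_{j=1}^K\theta_j=q\,\theta_2+s(\theta_3+\theta_q).
\end{equation}

\begin{lemma}\label{lem:balance}
Let $\pi$ be the total profile of a normal orientation of the gadgets. Then $\langle\theta,\pi-\pi^*\rangle\ge0$, with equality only if every gadget is idle or selected. Moreover, $\theta-\pi^*$ is non-increasing and nonnegative.
\end{lemma}

\begin{proof}
The entries $\theta_3,\dots,\theta_K$ form an arithmetic progression, so $\theta_{c+2}+\theta_{q+1-c}=\theta_3+\theta_q$ for $c\in[D]$. By (V1) and \eqref{eq:theta}, the vector $\theta$ is therefore orthogonal to each vector \eqref{eq:switch} and to $\pi^*-\pi^0$.

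Fix a gadget, and let $\tau_1\le\dots\le\tau_K$ be the types of its children. Note that $\theta_2>\theta_3>\dots>\theta_K$. If the centre has load $a$, the contribution of the gadget to $\langle\theta,\pi\rangle$ exceeds that of its selected state by at least
\[
  f(a):=\sum_{j=1}^a(\theta_j-\theta_{\tau_j}).
\]
Orthogonality gives $f(K)=0$, and hence $f(a)=\sum_{j>a}(\theta_{\tau_j}-\theta_j)$. We have $\tau_j=2$ for $j\le q$, and $\tau_j\le q$ for all $j$. Thus $2\le\tau_j\le j$ for $j\ge2$, and $\tau_K<K$. It follows that $f(a)>0$ for $0<a<K$. Summing over the gadgets proves the first assertion.

For the second, put $\theta_{K+1}=\pi^*_{K+1}=0$. It suffices to show that $\pi^*_j-\pi^*_{j+1}\le\theta_j-\theta_{j+1}$ for all $j\in[K]$. We have $\theta_1-\theta_2=f(1)\ge(q-2)(\theta_2-\theta_3)=10D^3$. For $j<K$, the difference $\pi^0_j-\pi^0_{j+1}$ counts the children of type $j+1$, while $\pi^0_K=L$. Using (V2), $h\le D$ and $q\le4D$, we get
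\[
\begin{array}{c|c|c}
 & \pi^*_j-\pi^*_{j+1}\text{ is at most} & \theta_j-\theta_{j+1}\text{ is at least}\\ \hline
 j=1 & Lq\le4D^3 & 10D^3\\
 j=2 & D+hq\le5D^2 & 5D^2\\
 3\le j<K & D+D & 2D\\
 j=K & L\le D^2 & D^2
\end{array}
\]
which completes the proof.
\end{proof}

\begin{theorem}\label{thm:tree}
The decision version of MSVC is NP-complete on trees of height three. Under ETH, it cannot be solved in time $2^{o(n^{1/3}\log n)}$ on such trees.
\end{theorem}

\begin{proof}
The problem is in NP, since an ordering is a certificate. Given a cubic graph $H$, apply Lemma~\ref{lem:vectors} and build the gadgets. Put $z=\theta-\pi^*$ and $z_{K+1}=0$. For each $j\in[K]$, add $z_j-z_{j+1}$ stars, each consisting of a centre and $j$ leaves. These numbers are nonnegative by Lemma~\ref{lem:balance}. Call the resulting forest $F$.

In a normal orientation the stars have total profile $z$. If the gadgets have total profile $\pi$, then
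\[
  \Phi=\|\theta+(\pi-\pi^*)\|^2
      =\|\theta\|^2+2\langle\theta,\pi-\pi^*\rangle+\|\pi-\pi^*\|^2 .
\]
By Lemma~\ref{lem:balance}, $\Phi\ge\|\theta\|^2$, with equality exactly when $\pi=\pi^*$.

Suppose that $\pi=\pi^*$. By the same lemma, every gadget is idle or selected, so the vectors \eqref{eq:switch} of the selected gadgets sum to $\pi^*-\pi^0$. Coordinate $K$ shows that exactly $h$ gadgets are selected. Coordinates $3,\dots,D+2$ then show that their vectors $x_i$ sum to $y$. Conversely, a subfamily with sum $y$ has $h$ members by (V1). Selecting its gadgets and leaving the others idle gives $\pi=\pi^*$. By (V3) and Lemma~\ref{lem:phi},
\[
  H\text{ is $3$-edge-colourable}
  \quad\Longleftrightarrow\quad
  2\msvc(F)\le|E(F)|+\|\theta\|^2 .
\]

The entries of $\pi^*-\pi^0$ sum to $h(q-K)+2hs=0$. Since $\pi^0+z$ is a profile of $F$, it follows that $|E(F)|=\sum_j\theta_j$. We have $K=O(D)$ and $\theta_2=O(D^2)$, so \eqref{eq:theta} gives $|E(F)|=O(D^3)$.

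To obtain a tree $T$, add a root that is adjacent to every centre and to $|E(F)|+3$ new leaves. This tree has height three. If $\rho$ is the degree of the root, then $|E(T)|=\rho+|E(F)|<2(\rho-1)$. An ordering that does not begin with the root has $\Delta_1\ge\rho-1$, so it is not optimal by Lemma~\ref{lem:basic}(a). Therefore $\msvc(T)=|E(T)|+\msvc(F)$.

The construction takes polynomial time, which proves NP-hardness. The tree has $n=O(D^3)$ vertices, so $n^{1/3}\log n=O(D\log D)=O(\nu)$. An algorithm with running time $2^{o(n^{1/3}\log n)}$ would decide $3$-edge-colourability in time $2^{o(\nu)}$, contrary to Theorem~\ref{thm:holyer}.
\end{proof}

\end{document}
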